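# Absolute and unconditional convergence of wavelet-type series without smoothness or compact support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan and Melkumyan recently obtained a $\sqrt{\log N}$ estimate for sums of $N$ dyadic dilates and translates. They also determined the optimal Weyl multipliers of Hölder continuous, polynomially decaying wavelet-type systems. We strengthen both results, in every dimension. For the estimate, we find the exact asymptotic constant and the optimal Lorentz-space hypothesis. For convergence, we characterize the individual square-summable series that converge unconditionally almost everywhere: they are exactly the absolutely convergent ones. This needs only a weak nondegeneracy condition and a sharp condition on tails. Ul'yanov's multiplier criterion holds for every nonzero integrable generator, and its necessity half holds for every orthonormal wavelet.

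## 1. Introduction

### Notation

Functions and coefficients are real, $|y|$ is the maximum norm on $\mathbb R^d$, and $U=[0,1)^d$. A dyadic cube $Q=2^{-j}(k+U)$ has *level* $j$ and side $\ell(Q)=2^{-j}$. Put
$$T_Qy=2^{-j}(y+k),\qquad g_Q(x)=|Q|^{-1/2}g(T_Q^{-1}x)=2^{jd/2}g(2^jx-k).$$

A *dyadic system* is a sequence $\phi_n=(g_n)_{Q_n}$, where the *profiles* $g_n$ are measurable, the dyadic cubes $Q_n$ lie in a bounded set, and no cube occurs more than a fixed number $m$ of times. In particular $|Q_n|\to0$. The system is *standard* if the $Q_n$ run through all dyadic subcubes of $U$ in order of nonincreasing size. In that case $|Q_n|\asymp1/n$.

A series converges *unconditionally a.e.* on $E$ if each of its rearrangements converges a.e. on $E$. For a standard system, a positive sequence $w$ is

- a *UC-multiplier* if $\sum a_n^2w(n)<\infty$ implies that $\sum a_n\phi_n$ converges unconditionally a.e. on $U$;
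- an *RC-multiplier* if $\sum b_k^2w(k)<\infty$ implies that $\sum b_k\phi_{n_k}$ converges a.e. on $U$ for every sequence of distinct indices $n_k$.

We say that *Ul'yanov's criterion holds* if a nondecreasing $w$ is a UC-multiplier exactly when
$$\sum_n\frac1{nw(n)}<\infty.\tag{1}$$

### Previous results

**Multipliers.** Ul'yanov proved the criterion for the Haar system (see [11, 7]). Gevorkyan [1] proved it for the Franklin, Ciesielski and Strömberg systems. The most general result is that of Karagulyan and Melkumyan [6], for normalized *wavelet-type systems*. In these systems $d=1$, and the profiles have mean zero, satisfy a uniform Hölder condition, and obey $|g_n(y)|\le C(1+|y|)^{-1-\beta}$ for some $\beta>0$. For orthonormal wavelet-type systems, $\log n$ is an RC-multiplier (Kamont and Karagulyan [5]), and no increasing $w=o(\log n)$ is one [6].

**Individual series.** Nikishin and Ul'yanov [10] showed that unconditional and absolute a.e. convergence are equivalent for Haar series. The same is known for general Franklin systems (Gevorkyan and Kerian [2]). Golovan' [3] proved it for the dilates and translates of one compactly supported $\psi\in L^2(\mathbb R)$.

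**The quantitative estimate.** Define
$$C_N(\Phi)=\sup\Big\{\Big\|\sum_{Q\in\mathcal F}c_Q\Phi_Q\Big\|_2:\ \#\mathcal F\le N,\ \sum c_Q^2\le1\Big\},$$
where $\mathcal F$ ranges over sets of dyadic cubes. Theorem 1.1 of [6] states that $C_N(\Phi)\lesssim\|\Phi\|_1\sqrt{\log N}$ for $\Phi\in L^2(\mathbb R)$.

This statement needs an additional hypothesis, as Theorem 1(c) below shows. The argument in [6] treats functions constant on unit intervals. It gives the bound with $\sum_k\sup_{[k,k+1)}|\Phi|$ in place of $\|\Phi\|_1$, which suffices for the applications made there.

### New results

Let $\Phi^\circ(x)=\sum_{k\in\mathbb Z^d}|\Phi(x-k)|$, and set
$$\|\Phi\|_*=\int_0^\infty|\{x\in U:\Phi^\circ(x)>t\}|^{1/2}\,dt .$$
This is the norm of $\Phi^\circ$ in the Lorentz space $L^{2,1}(U)$. It is finite if $\Phi^\circ\in L^p(U)$ for some $p>2$, and
$$\|\Phi\|_1\le\|\Phi\|_*\le\sum_k\sup_{k+U}|\Phi|.$$

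**Theorem 1.**

(a) For all $N\ge1$, $\ C_N(\Phi)\le8\|\Phi\|_*\sqrt{\log_2(2N)}$.

(b) If $\|\Phi\|_*<\infty$, then
$$\lim_{N\to\infty}\frac{C_N(\Phi)}{\sqrt{\log_2N}}=\frac1{\sqrt d}\Big|\int\Phi\Big|.$$

(c) For every $q>1$ there are $\varepsilon>0$ and a nonnegative $\Phi\in L^2\cap L^{2,q}$, supported in $U$, with $C_N(\Phi)\gtrsim N^\varepsilon$.

Applied to $|\Phi|$ with $d=1$, part (b) shows that the constant $\|\Phi\|_1$ proposed in [6] is asymptotically exact.

For dyadic systems we use two conditions.

**(N)** There is a cube $K=[-\rho,\rho)^d$, $\rho\in\mathbb N$, on which the $g_n$ are uniformly integrable, and no subsequence of $(g_n)$ tends weakly to $0$ in $L^1(K)$.

**(T)** $\sum_{k\ge0}\tau_k^2<\infty$, where $\tau_k=\sup_n\int_{|y|>2^k}|g_n|$.

Together they imply $\sup\|g_n\|_1<\infty$. Condition (N) holds whenever the profiles belong to a finite set of nonzero locally integrable functions.

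The normalized wavelet-type systems of [6] on $[0,1]$ satisfy both conditions. Indeed, $\tau_k=O(2^{-\beta k})$, and $\|g_n\|_{L^2(K)}\ge1/2$ for a large $K$. The profiles are uniformly bounded, and each is uniformly Hölder on an interval and zero outside it. They are therefore precompact in $L^2(K)$, which gives (N).

For coefficients $a=(a_n)$, put
$$c_n=|a_n||Q_n|^{-1/2},\qquad H_a=\sum_nc_n\mathbf 1_{Q_n}.$$

**Theorem 2.** Let a dyadic system satisfy (N).

(a) For every sequence $a$, some rearrangement of $\sum a_n\phi_n$ has unbounded partial sums a.e. on $\{H_a=\infty\}$.

(b) Suppose that (T) holds and $a\in\ell^2$. Alternatively, suppose that the profiles vanish outside a common bounded set and $a$ is arbitrary. Then for every measurable $E$ the following are equivalent:

1. $\sum a_n\phi_n$ converges unconditionally a.e. on $E$;
2. $\sum|a_n\phi_n|<\infty$ a.e. on $E$;
3. $H_a<\infty$ a.e. on $E$.

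Condition 3 does not involve the profiles, and part (a) assumes nothing about them outside $K$.

**Theorem 3.** Let a standard system satisfy (N). In (a)–(c), let $w$ be positive and nondecreasing.

(a) If (1) fails, $w$ is not a UC-multiplier. If $\liminf w(n)/\log n=0$, it is not an RC-multiplier. In both cases the counterexample has unbounded partial sums a.e. on $U$.

(b) If $\sup\|g_n\|_1<\infty$, Ul'yanov's criterion holds.

(c) Suppose that $\|\sum a_n\phi_n\|_2\le C\|a\|_2$ for all $a$, and that $|g_n|\le\Phi$ with $\Phi^\circ\in L^2(U)$. Then $w$ is an RC-multiplier if and only if $\liminf w(n)/\log n>0$.

(d) Suppose (T) holds. An arbitrary, not necessarily monotone, sequence with $\inf w>0$ is a UC-multiplier if and only if $\sum_n\mathbf 1_{Q_n}/w(n)<\infty$ a.e.

Thus the multiplier theorems of [6] need neither smoothness nor polynomial decay. Part (a) applies to every orthonormal wavelet, and part (b) to every nonzero generator in $L^1(\mathbb R^d)$. The last theorem shows in what sense the hypotheses are sharp.

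**Theorem 4.**

(a) Let $\mathcal G\subset L^1(\mathbb R^d)$ be relatively weakly compact. Ul'yanov's criterion holds for every standard system with profiles in $\mathcal G$ if and only if $0$ is not in the weak closure of $\mathcal G$.

(b) Let $t_k>0$ be nonincreasing. There is a standard system with $d=1$, satisfying (N) and $\tau_k\le t_k$, in which some series converges unconditionally a.e. but diverges absolutely a.e. on $U$. If $\sum t_k^2=\infty$, its coefficients can be taken in $\ell^2$.

(c) Ul'yanov's criterion fails for the Shannon wavelet, an orthonormal wavelet with decay $O(1/|y|)$.

By (b), condition (T) in Theorem 2 cannot be weakened. Moreover, without compact support, no rate of decay allows arbitrary coefficients.

**Method.** Ordering terms from left to right is a classical idea for Haar series (Ul'yanov, Olevskii, Nikishin; see [7, 10]), and [6] applies it to truncated functions with a tree structure. Our main observation, Lemma 5, is that the difference of two such orderings cuts each term down to an arbitrarily prescribed dyadic cube. This removes the tails exactly and also destroys the cancellation.

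## 2. Proof of Theorem 1

The functional $C_N$ is a seminorm, and $C_N(\Phi)\le\sqrt N\|\Phi\|_2$. We use the standard single-level estimate (cf. Jia and Micchelli [4]), which follows from Cauchy–Schwarz:
$$\Big\|\sum_kc_k\Phi(\cdot-k)\Big\|_2^2\le\int\Phi^\circ(x)\sum_kc_k^2|\Phi(x-k)|\,dx=\|\Phi^\circ\|_{L^2(U)}^2\sum_kc_k^2.\tag{2}$$
By dilation, it holds at every level.

**(a)** First suppose that $\Phi^\circ\le\mathbf 1_A$, where $A$ is periodic and $|A\cap U|=\alpha$. Then $\|\Phi\|_\infty\le1$ and $\|\Phi\|_1\le\alpha$. Put $L=\lceil2\log_2N\rceil$ and expand $\|\sum c_Q\Phi_Q\|_2^2$, where $\sum c_Q^2\le1$.

By (2), pairs of levels differing by at most $L$ contribute at most $(2L+1)\alpha$. For any other pair of cubes, with $R$ the smaller,
$$|\langle\Phi_Q,\Phi_R\rangle|\le\|\Phi_Q\|_\infty\|\Phi_R\|_1\le\alpha(|R|/|Q|)^{1/2}\le\alpha/N.$$
Since $(\sum|c_Q|)^2\le N$, these pairs contribute at most $\alpha$. Hence
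$$C_N(\Phi)^2\le(2L+2)\alpha\le4\alpha\log_2(2N).$$

In general, decompose $\Phi$ along the periodic sets $\{2^i<\Phi^\circ\le2^{i+1}\}$, $i\in\mathbb Z$. This gives
$$C_N(\Phi)\le2\sqrt{\log_2(2N)}\sum_i2^{i+1}|U\cap\{\Phi^\circ>2^i\}|^{1/2}\le8\|\Phi\|_*\sqrt{\log_2(2N)}.$$

**(b), lower bound.** Put $L=\lfloor d^{-1}\log_2N\rfloor$. Take all dyadic subcubes of $U$ of levels $0\le j<L$, with coefficients $c_Q=|Q|^{1/2}$. There are at most $N$ of them, and $\sum c_Q^2=L$.

The integral over $U$ of the level-$j$ part of $\sum c_Q\Phi_Q$ equals $\int\Phi p_j$, where
$$p_j(y)=2^{-jd}\,\#\{k\in\mathbb Z^d\cap2^jU:\ y+k\in2^jU\}.$$
We have $0\le p_j\le1$ and $p_j\to1$ pointwise, so these integrals tend to $\int\Phi$. Therefore $\|\sum c_Q\Phi_Q\|_2\ge L(|\int\Phi|-o(1))$. Dividing by $\sqrt L$ gives the lower bound.

**(b), upper bound.** Write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. If $\widehat\Psi$ vanishes outside $\{2^{u-1}<|\xi|\le2^{v-1}\}$, where $u<v$ are integers, then
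$$C_N(\Psi)^2\le(v-u)\max(1,2^{vd})\|\widehat\Psi\|_\infty^2.\tag{3}$$
Indeed, Plancherel's theorem gives the bound $\max(1,2^{vd})\|\widehat\Psi\|_\infty^2$ for one level, and each $\xi$ lies in the dilated annuli of at most $v-u$ levels.

Let $\Phi$ be a Schwartz function with $\widehat\Phi$ compactly supported. Fix $s\in\mathbb N$ and put $L=\lceil d^{-1}\log_2N\rceil$. Cut $\widehat\Phi$ into three pieces at $|\xi|=2^{-s-1}$ and $|\xi|=2^{-s-L-1}$. Apply (3) to the outer and middle pieces. The inner piece is supported on a set of measure at most $1/N$, and to it we apply $C_N\le\sqrt N\|\cdot\|_2$. We obtain
$$C_N(\Phi)\le O_{s,\Phi}(1)+\sqrt L\sup_{|\xi|\le2^{-s-1}}|\widehat\Phi(\xi)|+\|\widehat\Phi\|_\infty.$$
Letting $N\to\infty$ and then $s\to\infty$ proves the upper bound for such $\Phi$.

By (a) and $\|\cdot\|_1\le\|\cdot\|_*$, the upper bound passes to limits in $\|\cdot\|_*$. It therefore extends to all Schwartz functions, then by mollification to bounded compactly supported functions, and then by truncation to all $\Phi$ with $\|\Phi\|_*<\infty$. In the last two steps, the periodized errors tend to zero a.e. and are dominated by a function in $L^{2,1}(U)$, so dominated convergence applies.

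**(c)** Choose $\max(1/2,1/q)<\gamma<1$. Let $P_k=2^{-k}U$, and let $e_k$ be the $L^2$-normalized indicator of $P_{k-1}\setminus P_k$. Put $\Phi=\sum_{k\ge1}k^{-\gamma}e_k$. Its decreasing rearrangement is comparable to $t^{-1/2}\log^{-\gamma}(e/t)$ on $(0,1)$, so $\Phi\in L^2\cap L^{2,q}$.

We have $(e_k)_{P_j}=e_{k+j}$. For $i\le N$, the coefficient of $e_i$ in $\sum_{j=0}^{N-1}\Phi_{P_j}$ is thus $\sum_{k\le i}k^{-\gamma}\ge i^{1-\gamma}$. Hence
$$C_N(\Phi)^2\ge N^{-1}\sum_{i\le N}i^{2-2\gamma}\gtrsim N^{2-2\gamma}.\qquad\blacksquare$$

## 3. Divergent rearrangements

Fix coefficients $a$. For an ordering $\pi=(n_1,\dots,n_r)$ of a finite set of indices, write
$$S_\pi^*(x)=\max_{p\le r}\Big|\sum_{i\le p}a_{n_i}\phi_{n_i}(x)\Big|.$$
Appending further indices to $\pi$ cannot decrease $S_\pi^*$.

**Lemma 5.** Let $A$ be finite, and let $R_n$, $n\in A$, be arbitrary dyadic subcubes of a dyadic cube $P$. There are orderings $\pi,\pi'$ of $A$ such that
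$$\Big|\sum_{n\in A}a_n\phi_n\mathbf 1_{R_n}\Big|\le S_\pi^*+S_{\pi'}^*\quad\text{everywhere}.$$

*Proof.* Divide $P$ into dyadic cubes of the smallest size occurring among the $R_n$. Number them in depth-first order of the dyadic tree, so that those inside any larger dyadic cube have consecutive numbers. Let $u(x)$ be the number of the cube containing $x$.

Then $R_n=\{x\in P:\alpha_n\le u(x)<\beta_n\}$ for some integers $\alpha_n,\beta_n$. For $x\in P$,
$$\sum_{n\in A}a_n\phi_n(x)\mathbf 1_{R_n}(x)=\sum_{\alpha_n\le u(x)}a_n\phi_n(x)-\sum_{\beta_n\le u(x)}a_n\phi_n(x).$$
The first sum on the right is a partial sum when $A$ is ordered by increasing $\alpha_n$. The second is a partial sum when $A$ is ordered by increasing $\beta_n$. Outside $P$ there is nothing to prove. ∎

For the rest of this section assume (N), and put $Q_n^*=T_{Q_n}K\supset Q_n$.

**Lemma 6.** There are $\varepsilon>0$ and $n_0$, depending only on the system, with the following property. Let $P$ be a dyadic cube and $M>0$. Let $A$ be a finite set of indices $n\ge n_0$ with $Q_n^*\subset P$. If $\sum_{n\in A}c_n\mathbf 1_{Q_n}\ge M$ on at least half of $P$, then some ordering $\pi$ of $A$ satisfies
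$$|\{x\in P:S_\pi^*(x)>\varepsilon M\}|\ge\varepsilon|P|.$$

*Proof.* We may assume that $M=1$ and that $a_n\ne0$ on $A$.

*Step 1: choosing the cut-offs.* There are $\delta>0$ and $n_0$ such that, for each $n\ge n_0$, some dyadic cube $J_n\subset K$ of side at most $1$ satisfies
$$\Big|\int_{J_n}g_n\Big|\ge\delta.$$
Otherwise the integrals over all such cubes would tend to zero along a subsequence. By the Dunford–Pettis theorem, a further subsequence would converge weakly in $L^1(K)$, necessarily to zero. This contradicts (N).

Put $R_n=T_{Q_n}J_n$, a dyadic cube contained in $Q_n^*$. By uniform integrability, fix $\Lambda$ with $\int_K(|g_n|-\Lambda)_+\le\delta/8$ for all $n$.

*Step 2: stopping.* List $A$ by nonincreasing size of $Q_n$. Let $s_n$ be the sum of the $c_k$ over those $k$ that precede $n$ and satisfy $Q_k\supseteq Q_n$. Put
$$b_n=\min(1,s_n+c_n)-\min(1,s_n)\in[0,c_n].$$
Telescoping at each point gives $\sum_Ab_n\mathbf 1_{Q_n}=\min(1,\sum_Ac_n\mathbf 1_{Q_n})$. Hence
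$$\sum_Ab_n\mathbf 1_{Q_n}\le\mathbf 1_P,\qquad \tfrac12|P|\le\sum_Ab_n|Q_n|\le|P|.\tag{4}$$

Let $\theta_n=\pm b_n/c_n$, with the sign of $a_n\int_{J_n}g_n$, and define
$$F=\sum_A\theta_na_n\phi_n\mathbf 1_{R_n}.$$
This function vanishes outside $P$, and
$$\int F=\sum_Ab_n|Q_n|\,\Big|\int_{J_n}g_n\Big|\ge\frac\delta2|P|.\tag{5}$$

*Step 3: $F$ is large on a fixed proportion of $P$.* Splitting each $|g_n|$ at height $\Lambda$ gives $|F|\le F_1+F_2$, where
$$F_1=\Lambda\sum_Ab_n\mathbf 1_{Q_n^*},\qquad\|F_2\|_1\le\frac\delta8|P|.$$
We estimate $F_1$ by the usual duality argument with the uncentered maximal operator $\mathcal M$ over cubes. For $v\ge0$ we have $\int_{Q_n^*}v\le|K|\int_{Q_n}\mathcal Mv$. By (4),
$$\int F_1v\le\Lambda|K|\int_P\mathcal Mv\le C_0|P|^{1/2}\|v\|_2,$$
where $C_0$ depends only on $d$, $K$ and $\Lambda$. Thus $\|F_1\|_2\le C_0|P|^{1/2}$.

Let $\Omega=\{|F|>\delta/8\}\subset P$. By (5),
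$$\frac\delta2|P|\le\frac\delta8|P|+C_0|P|^{1/2}|\Omega|^{1/2}+\frac\delta8|P|.$$
So $|\Omega|\ge\kappa|P|$, where $\kappa=(\delta/4C_0)^2$.

*Step 4: replacing multipliers by signs.* This is a version of the bounded multiplier principle for convergence in measure (Kashin; Maurey and Pisier [9]). We give a direct proof.

Let $\sigma_n=\pm1$ be independent random signs with $\mathbb E\sigma_n=\theta_n/2$. Fix $x\in\Omega$ and put
$$X=\sum_A\sigma_na_n\phi_n(x)\mathbf 1_{R_n}(x),\qquad\text{so that}\quad\mathbb EX=F(x)/2.$$
The centered variables $Z_n=\sigma_n-\theta_n/2$ satisfy $Z_n^2\le9/4$ and $\mathbb EZ_n^2\ge3/4$. Hence $\mathbb EZ_n^4\le3(\mathbb EZ_n^2)^2$. By independence, $\mathbb E(X-\mathbb EX)^4\le3(\operatorname{Var}X)^2$. Therefore
$$\mathbb EX^4\le\big(|\mathbb EX|+3^{1/4}\sqrt{\operatorname{Var}X}\big)^4\le8(\mathbb EX^2)^2.$$
By the Paley–Zygmund inequality, with probability at least $9/128>1/16$ we have
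$$|X|\ge\tfrac12(\mathbb EX^2)^{1/2}\ge|F(x)|/4>\delta/32.$$
By Fubini's theorem, one choice of signs gives $|X|>\delta/32$ on a subset of $P$ of measure at least $\kappa|P|/16$.

Apply Lemma 5 separately to $\{n:\sigma_n=1\}$ and $\{n:\sigma_n=-1\}$. One of the four resulting maximal functions exceeds $\delta/128$ on a subset of $P$ of measure at least $\kappa|P|/64$. Extend its ordering to all of $A$, and take $\varepsilon=\min(\delta/128,\kappa/64)$. ∎

**Proposition 7.** Let $E$ be a bounded measurable set, and let $A_1,A_2,\dots$ be disjoint finite sets of indices. Suppose that $\sum_{n\in A_i}c_n\mathbf 1_{Q_n}\to\infty$ in measure on $E$. Then there are orderings $\pi_i$ of $A_i$ such that $\limsup_iS_{\pi_i}^*=\infty$ a.e. on $E$.

*Proof.* Call a dyadic cube $P$ *good* if $|P\cap E|>|P|/2$. For such a cube, choose a compact set $P'$ in its interior with $|P'\cap E|>|P|/2$.

For large $i$, every $n\in A_i$ with $Q_n\cap P'\ne\varnothing$ satisfies $n\ge n_0$ and $Q_n^*\subset P$. Given $M$, Lemma 6 therefore applies to these indices for all large $i$. It yields an ordering $\pi$ of $A_i$ with
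$$|P\cap\{S_\pi^*>\varepsilon M\}|\ge\varepsilon|P|.\tag{6}$$

There are countably many pairs $(P,M)$ with $P$ good and $M\in\mathbb N$. Assign distinct, sufficiently large indices $i$ to these pairs, and order each assigned $A_i$ as in (6). Order the other blocks arbitrarily.

Let $D=\{\limsup_iS_{\pi_i}^*=\infty\}$. Taking the upper limit of the sets in (6) as $M\to\infty$ shows that $|D\cap P|\ge\varepsilon|P|$ for every good $P$.

If $|E\setminus D|>0$, the density theorem gives a dyadic cube $P$ in which $E\setminus D$ has density greater than $\max(1/2,1-\varepsilon)$. This cube is good and has $|D\cap P|<\varepsilon|P|$, a contradiction. ∎

**Proof of Theorem 2(a).** The set $E=\{H_a=\infty\}$ is bounded, and every tail of the series $H_a$ diverges on it. We can therefore split $\mathbb N$ into consecutive finite blocks $A_i$ such that $\sum_{A_i}c_n\mathbf 1_{Q_n}>i$ on $E$ outside a set of measure at most $1/i$.

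Order each block by Proposition 7 and concatenate. At a point where the resulting partial sums are bounded by $C$, every $S^*_{\pi_i}$ is at most $2C$. So the partial sums are unbounded a.e. on $E$. ∎

## 4. Proof of Theorem 2(b)

The implication 2 ⇒ 1 is trivial, and 1 ⇒ 3 follows from part (a). For 3 ⇒ 2, by inner regularity it suffices to prove absolute convergence a.e. on each compact set $\Gamma\subset\{H_a\le M\}$. Under either hypothesis, $B=\sup\|g_n\|_1$ is finite.

*Cubes meeting $\Gamma$.* Let $\sum'$ denote summation over their indices. If finitely many of these cubes share a point, then a point of $\Gamma$ in the smallest one belongs to all of them. Hence $\sum'c_n\mathbf 1_{Q_n}\le M$ everywhere. Since the cubes lie in a bounded set,
$$\sum\nolimits'\|a_n\phi_n\|_1\le B\sum\nolimits'c_n|Q_n|<\infty.$$

*Cubes disjoint from $\Gamma$.* Let $\sum''$ denote summation over their indices, and let $\mathcal R$ be the set of maximal cubes among them. The cubes of $\mathcal R$ are disjoint and have finite total measure $V$. For $s\in\mathbb N$, put
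$$\Gamma_s=\{x\in\Gamma:\operatorname{dist}(x,R)>2^{-s}\ell(R)\text{ for all }R\in\mathcal R\}.$$
Since $\Gamma$ misses every $R$,
$$|\Gamma\setminus\Gamma_s|\le\big((1+2^{1-s})^d-1\big)V\to0.$$
So it suffices to work on a fixed $\Gamma_s$.

Suppose that $Q_n\subset R\in\mathcal R$ and $\ell(Q_n)=2^{-k}\ell(R)$. Then $|T_{Q_n}^{-1}x|>2^{k-s}$ for $x\in\Gamma_s$, and so
$$\|\phi_n\|_{L^1(\Gamma_s)}\le|Q_n|^{1/2}\tau_{k-s}.$$
Here $\tau_i\le B$ is defined by the same formula for negative $i$. For fixed $R$ and $k$, the measures of these $Q_n$ sum to at most $m|R|$. Under (T), we conclude that
$$\sum\nolimits''\|\phi_n\|_{L^1(\Gamma_s)}^2\le mV\sum_{k\ge0}\tau_{k-s}^2<\infty.$$
For $a\in\ell^2$, Cauchy–Schwarz now gives $\sum''\|a_n\phi_n\|_{L^1(\Gamma_s)}<\infty$.

Suppose instead that the profiles vanish for $|y|>2^{k_0}$, where $k_0\in\mathbb N$. Then only terms with $k<k_0+s$ can be nonzero on $\Gamma_s$. The measures of their supports sum to at most $2^{(k_0+1)d}m(k_0+s)V$. By the Borel–Cantelli lemma, at almost every point only finitely many of them are nonzero. ∎

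**Remark.** The equivalence for $a\in\ell^2$ extends to systems indexed by all dyadic cubes of $\mathbb R^d$, if the profiles satisfy (N) and are bounded by $C(1+|y|)^{-d-\beta}$. This includes normalized wavelet-type systems on the line.

To see this, fix a ball and set aside the cubes that have side greater than $1$ or lie at distance greater than $1$ from it. On the ball, their contribution to $\sum\phi_n^2$ at level $j$ is $O(2^{jd})$ for $j<0$ and $O(2^{-2\beta j})$ for $j\ge0$. These terms therefore converge absolutely there, and their contribution to $H_a$ is finite. The remaining terms form a dyadic system.

## 5. Proof of Theorem 3

Let $\nu_j$ be the number of indices of level at most $j$. Then $2^{jd}\le\nu_j\le2m\,2^{jd}$.

**Necessity for UC-multipliers, in (a), (b) and (d).** For any positive $w$, put
$$W=\sum_n\frac{\mathbf 1_{Q_n}}{w(n)},\qquad s_n=\sum_{k\le n,\ Q_k\supseteq Q_n}\frac1{w(k)},\qquad a_n=\frac{|Q_n|^{1/2}}{w(n)s_n}.$$
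For $x\in Q_n$, the number $s_n$ is the $n$th partial sum of $W(x)$. Telescoping gives
$$\sum_na_n^2w(n)=\int_U\sum_n\frac{\mathbf 1_{Q_n}}{w(n)s_n^2}\le2w(1).$$
By the Abel–Dini theorem, $H_a=\sum_n\mathbf 1_{Q_n}/(w(n)s_n)$ is infinite wherever $W$ is. Theorem 2(a) gives a rearrangement with unbounded partial sums a.e. on $\{W=\infty\}$.

If $w$ is nondecreasing, then $\sum_{\nu_j<n\le\nu_{j+1}}1/(nw(n))\lesssim1/w(\nu_j)$. So if (1) fails, $W\ge\sum_j1/w(\nu_j)=\infty$ everywhere on $U$.

**Sufficiency in (b).** Since $|Q_n|\asymp1/n$,
$$\sum_n\|a_n\phi_n\|_1\lesssim\sum_n\frac{|a_n|}{\sqrt n}\le\Big(\sum_na_n^2w(n)\Big)^{1/2}\Big(\sum_n\frac1{nw(n)}\Big)^{1/2}.$$

**Sufficiency in (d).** Suppose $\sum a_n^2w(n)<\infty$. Then $a\in\ell^2$, and by Cauchy–Schwarz,
$$H_a^2\le W\sum_na_n^2w(n)|Q_n|^{-1}\mathbf 1_{Q_n}.$$
The last sum is integrable. Hence $W<\infty$ a.e. implies $H_a<\infty$ a.e., and Theorem 2(b) applies.

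**Necessity for RC-multipliers, in (a) and (c).** If $\liminf w(n)/\log n=0$, monotonicity gives $\liminf w(\nu_{2j})/j=0$. Choose $j_i$ with $j_{i+1}>2j_i$ and $w(\nu_{2j_i})/j_i\le i^{-4}$.

Let $A_i$ consist of the indices with level in $(j_i,2j_i]$. Put $a_n=i|Q_n|^{1/2}/j_i$ on $A_i$, and $a_n=0$ elsewhere. Then
$$\sum_{A_i}c_n\mathbf 1_{Q_n}\ge i\ \text{ on }U,\qquad\sum_{A_i}a_n^2\le mi^2/j_i.$$
By Proposition 7, there is a permutation $\sigma$, moving indices only within the blocks $A_i$, for which $\sum_ka_{\sigma(k)}\phi_{\sigma(k)}$ has unbounded partial sums a.e. on $U$. On the other hand,
$$\sum_ka_{\sigma(k)}^2w(k)\le m\sum_i\frac{i^2w(\nu_{2j_i})}{j_i}<\infty.$$

**Sufficiency in (c).** Let the $n_k$ be distinct and suppose $\sum b_k^2\log(k+1)<\infty$. Put $\beta_r^2=\sum_{2^r<k\le2^{r+1}}b_k^2$, so that $\sum_r(r+1)\beta_r^2<\infty$.

The partial sums $S_N$ of $\sum b_k\phi_{n_k}$ converge in $L^2$ to some $f$, and
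$$\sum_r\|f-S_{2^r}\|_2^2\lesssim\sum_r(r+1)\beta_r^2<\infty.$$
Hence $S_{2^r}\to f$ a.e.

Write $\sum_{2^r<k\le2^{r+1}}|b_k\phi_{n_k}|=V_r+V_r'$, where $V_r$ contains the terms of level at most $2r$. By (2) and Cauchy–Schwarz,
$$\|V_r\|_2^2\le m(2r+1)\|\Phi^\circ\|_{L^2(U)}^2\,\beta_r^2,\qquad\|V_r'\|_1\le2^{-r/2}\|\Phi\|_1\,\beta_r.$$
Both bounds are summable in $r$. Thus $V_r+V_r'\to0$ a.e., and $S_N\to f$ a.e. ∎

## 6. Proof of Theorem 4

### Part (a)

Suppose $0$ is not in the weak closure $\overline{\mathcal G}$. Profiles in $\mathcal G$ are bounded in $L^1$ and uniformly integrable. If (N) failed, then for each $\rho$ some weak limit of profiles would be an element of $\overline{\mathcal G}$ vanishing on $[-\rho,\rho)^d$. A weak cluster point of these elements would be $0$, a contradiction. So (N) holds, and Theorem 3(b) applies.

Conversely, suppose $0\in\overline{\mathcal G}$. By the Eberlein–Šmulian theorem, there is a weakly null sequence $u_k\in\mathcal G$. List each dyadic subcube of $U$ once, in standard order. We use the idea, familiar from Komlós's theorem [8], that sparse terms of a weakly null sequence behave like martingale differences.

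**Claim.** For each $\eta>0$ there is $C_\eta$ such that, for every finite index set $A$, one can choose profiles $g_n\in\{u_k\}$, $n\in A$, with
$$\int_US_\pi^*\le\Big(C_\eta+\eta\Big(\sum_A|Q_n|\Big)^{1/2}\Big)\|a\|_2\tag{7}$$
for all $a\in\mathbb R^A$ and all orderings $\pi$ of $A$.

*Proof.* By the Dunford–Pettis theorem, the $u_k$ are uniformly integrable and have uniformly small tails. Hence there are a cube $K$, a finite set $Y\subset\mathbb R$ containing $0$, and $Y$-valued functions $v_k$ vanishing outside $K$, with $\|u_k-v_k\|_1\le\eta/2$.

Pass to a subsequence along which $\mathbf 1_{\{v_k=t\}}\to p_t$ weak-* in $L^\infty$ for each $t\in Y$. Then $p_t\ge0$ and $\sum_tp_t=1$. The function $\bar v=\sum_ttp_t$ is the weak $L^1$ limit of $v_k-u_k$, so $\|\bar v\|_1\le\eta/2$.

Thus $u_k$ differs from $v_k-\bar v$ by at most $\eta$ in $L^1$. This error contributes at most $\eta\sum_A|a_n||Q_n|^{1/2}$ to $\int S_\pi^*$, which accounts for the second term of (7).

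It remains to choose indices $k_n$ so that the profiles $v_{k_n}-\bar v$ give $\int_US^*_\pi\le C_\eta\|a\|_2$. Write $y_n=T_{Q_n}^{-1}x$. For $\mathbf t\in Y^A$, let $G(x,\mathbf t)$ be the largest absolute partial sum, in the order $\pi$, of the numbers $a_n|Q_n|^{-1/2}(t_n-\bar v(y_n))$. For these profiles,
$$\int_US_\pi^*=\sum_{\mathbf t\in Y^A}\int_UG(x,\mathbf t)\prod_{n\in A}\mathbf 1_{\{v_{k_n}=t_n\}}(y_n)\,dx.$$

Let the $k_n$ tend to infinity one after another. The iterated limit is $\int_U\mathbb E\,G(x,\mathbf t)\,dx$, where for each $x$ the $t_n$ are independent with distributions $(p_t(y_n))_{t\in Y}$. The mean of $t_n$ is $\bar v(y_n)$. With $\Lambda=\max_{t\in Y}|t|$, Doob's inequality gives
$$\mathbb E\,G^2\le4\Lambda^2\sum_Aa_n^2|Q_n|^{-1}\mathbf 1_K(y_n).$$
So the iterated limit is at most $C'\|a\|_2$, where $C'=2\Lambda|K|^{1/2}$.

We can therefore choose the $k_n$ so that $\int_US_\pi^*\le C'+1$ simultaneously for all $\pi$ and all $a$ in a finite $1/2$-net of the unit sphere. The map $a\mapsto\int_US_\pi^*$ is a seminorm, so the claim holds with $C_\eta=2(C'+1)$. ∎

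Split the levels into consecutive groups of increasing lengths $\mu_s\ge4^sC_{2^{-s}}^2$, and let $A_s$ be the corresponding index sets. Then $\sum_{A_s}|Q_n|=\mu_s$. Choose the profiles on $A_s$ by the claim with $\eta=2^{-s}$, and put $w(n)=\mu_s$ on $A_s$. Since $\sum_{A_s}1/(nw(n))\asymp1$, condition (1) fails.

Now suppose $\sum a_n^2w(n)<\infty$. Any rearrangement induces orderings $\pi_s$ of the $A_s$, and (7) gives
$$\sum_s\int_US_{\pi_s}^*\le\sum_s2^{1-s}\Big(\sum_{A_s}a_n^2w(n)\Big)^{1/2}<\infty.$$
Once $A_1,\dots,A_r$ have been exhausted, every segment of the rearranged series is bounded by $2\sum_{s>r}S_{\pi_s}^*$. This tends to zero a.e. on $U$. Hence $w$ is a UC-multiplier, and the criterion fails.

### Part (b)

Let $h=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$, and let $r_n$ be the Rademacher functions, extended by zero outside $U$. List each dyadic subinterval of $U$ once, in standard order, and let $j_n$ be the level of $Q_n$. Put
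$$\phi_n=h_{Q_n}+\lambda_nr_n,\qquad\lambda_n=t_{j_n}|Q_n|^{1/2}.$$
Then $g_n-h$ is supported in $\{|y|\le2^{j_n}\}$, has $L^1$ norm $t_{j_n}$, and has supremum norm $t_{j_n}2^{-j_n}\to0$. So (N) holds and $\tau_k\le t_k$.

Let $I_s=[2^{-s},2^{1-s})$ for $s\ge1$, and choose nonempty finite sets $L_s\subset\{s,s+1,\dots\}$. Let $A$ consist of those $n$ for which $Q_n\subset I_s$ and $j_n\in L_s$ for some $s$. Each point belongs to only finitely many $Q_n$ with $n\in A$.

Take $a$ supported on $A$ with $(a_n\lambda_n)\in\ell^2\setminus\ell^1$. At each point, $\sum a_n\phi_n$ differs in only finitely many terms from the Rademacher series $\sum a_n\lambda_nr_n$. It therefore converges a.e. in every order, and diverges absolutely a.e. on $U$.

If $\sum t_k^2=\infty$, choose $L_s$ with $\sum_{j\in L_s}t_j^2\ge2^s$. Then $(\lambda_n)_{n\in A}$ is bounded but not square summable. So $a$ can be chosen in $\ell^2$.

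### Part (c)

The Shannon wavelet is $\psi(y)=v(y)/(\pi y)$, where $v(y)=\sin2\pi y-\sin\pi y$. We use the harmonic sum underlying Menshov's classical example (see [7]).

Order each level from left to right. For $j\in\{2,4,8,\dots\}$ and even $k\in[0,2^j)$, give $2^{j/2}\psi(2^jx-k)$ the coefficient $2^{-j/2}/j$. Set all other coefficients to zero. The sequence $w(n)=\log^{3/2}(n+1)$ satisfies (1), and
$$\sum a_n^2w(n)\lesssim\sum_{j\in\{2,4,8,\dots\}}j^{-1/2}<\infty.$$

Fix $x\in(0,1)$. For large $j\in\{2,4,8,\dots\}$, the segment consisting of the level-$j$ terms with $k<2^jx$ has absolute value
$$\frac{|v(2^jx)|}{\pi j}\sum_{\substack{0\le k<2^jx\\ k\text{ even}}}\frac1{2^jx-k}\ge c\,|v(2^jx)|,$$
with an absolute constant $c>0$. The functions $v(2^jx)$ are uniformly bounded and have norm $1$ in $L^2(0,1)$. No subsequence of them tends to zero a.e., so the series does not converge a.e. ∎
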